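# The homotopy classification of Bohr almost periodic multisets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lawton proved that a Bohr almost periodic Delone set of toral type in $\mathbb R^n$ splits into finitely many pieces, each deformable to a multiple of a lattice, and he computed its density from homotopy data. We treat all Bohr almost periodic multisets, with no separation or finite-rank hypothesis. Those with spectrum in a group $\Gamma$ are classified up to deformation by a class in $\bigwedge^n\Gamma$, whose determinant is the density. Every class of positive determinant occurs and is represented by a finite sum of lattices. When $\Gamma$ has rank greater than $n$, we also compute all homotopy groups of the space of these multisets.

## 1. Introduction

A *multiset* in $\mathbb R^n$ is a nonzero Radon measure $\mu=\sum a_\lambda\delta_\lambda$ with positive integer masses. We identify a locally finite set with its counting measure.

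For a subgroup $\Gamma\subset\mathbb R^n$, let $\mathcal M(\Gamma)$ be the space of multisets such that $\mu*f$ is Bohr almost periodic with spectrum in $\Gamma$ for every $f\in C_c(\mathbb R^n)$. Its topology is given by the seminorms $\|\mu*f\|_\infty$. A *deformation* is a path in this space. Thus $\mathcal M(\mathbb R^n)$ consists of all Bohr almost periodic multisets. A multiset is of *toral type* if $\Gamma$ can be taken finitely generated.

Exterior powers are taken over $\mathbb Z$. The determinant defines a homomorphism $\det:\bigwedge^n\Gamma\to\mathbb R$. A *modulated lattice* is a multiset $\sum_{\lambda\in L}\delta_{\lambda+F(\lambda)}$, where $L$ is a full-rank lattice and $F:L\to\mathbb R^n$ is almost periodic.

### Previous results

Let $\Lambda$ be a Bohr almost periodic Delone set of toral type, with associated compactification $\psi:\mathbb R^n\to\mathbb T^m$. Lawton [L, Theorems 3–5] proved that each component of $K=\overline{\psi(\Lambda)}$ is an $(m-n)$-torus transverse to the orbits. He deformed each component to a multiple of a subtorus and obtained its density as a determinant. His first research question asks for an extension to multisets.

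For $n=1$, Favorov and Kolbasina [FK] proved that every Bohr almost periodic multiset is a modulated lattice, and asked whether this holds in all dimensions. For general $n$, such a multiset is known to be a bounded perturbation of a lattice (see [FK, DF]). That description retains only the density.

More is known when the spectrum is locally finite. Alon, Kummer, Kurasov and Vinzant [AKKV] constructed such sets from Lee–Yang varieties and expressed their density through the multidegree. Wei [W], and Alon and Kummer [AK] in the Delone case, proved the converse algebraic descriptions. These results do not apply to general almost periodic multisets, whose spectrum may be dense.

Determinantal density formulas are also known for quasicrystal models [KK, EHPG]. Thus the form of Theorem A(1) below is familiar; what it adds is generality.

### New results

**Theorem A.** *Let $\Gamma$ be any subgroup of $\mathbb R^n$. There is an additive map $c:\mathcal M(\Gamma)\to\bigwedge^n\Gamma$, compatible with inclusions of groups, that sends a lattice to the wedge product of a positively oriented basis of its dual lattice. It has the following properties.*

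1. *The density of $\mu$ equals $\det c(\mu)$.*
2. *Two multisets are joined by a deformation in $\mathcal M(\Gamma)$ if and only if their classes are equal.*
3. *The classes that occur are exactly those of positive determinant. Each is the class of a finite sum of lattices belonging to $\mathcal M(\Gamma)$.*

In particular, **every Bohr almost periodic multiset can be deformed to a finite sum of lattices without enlarging its frequency group.** The possible densities are exactly the positive elements of $\det(\bigwedge^n\Gamma)$.

The class is finer than the density. For example, $\mathbb Z^2$ deforms in $\mathcal M(\mathbb R^2)$ to $2\mathbb Z\times\frac12\mathbb Z$, but not to $\sqrt2\,\mathbb Z\times\frac1{\sqrt2}\mathbb Z$.

The classification also holds with parameters. Let $G$ be the compact dual of the discrete group $\Gamma$. Throughout, cohomology is integral Čech cohomology, so $H^*(G)=\bigwedge^*\Gamma$.

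**Theorem B.** *Suppose that $\Gamma$ spans $\mathbb R^n$ and has rank greater than $n$, possibly infinite. For every compact connected polyhedron $P$, the class defines a bijection on free homotopy classes,*
$$[P,\mathcal M(\Gamma)]\longrightarrow\{c\in H^n(P\times G):\det(c|_{G})>0\}.$$
*Consequently, for every $\mu\in\mathcal M(\Gamma)$,*
$$\pi_k(\mathcal M(\Gamma),\mu)\cong\textstyle\bigwedge^{n-k}\Gamma\quad(1\le k\le n),\qquad \pi_k(\mathcal M(\Gamma),\mu)=0\quad(k>n).$$

For Delone sets we remove the toral hypothesis from Lawton's decomposition and determine which classes occur.

**Theorem C.**

1. *Every Bohr almost periodic Delone set is a finite disjoint union of modulated lattices. For every $n\ge2$ there are examples requiring more than one, so the question of [FK] has a negative answer.*
2. *A class $c$ is represented by a Delone set in $\mathcal M(\Gamma)$ if and only if $c=d_1+\dots+d_N$ with $N\ge1$, where the $d_i\in\bigwedge^n\Gamma$ are decomposable, $\det d_i>0$, and $d_i\wedge d_k=0$ for all $i,k$. For $n=2$ this is equivalent to $\det c>0$ and $c\wedge c=0$.*

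Without separation, the components of $K$ need not be tori: Section 8 gives a planar set for which $K$ has genus two. Theorem A shows that Lawton's deformation and density statements nevertheless extend, which answers his first question.

The main difficulty is positivity. Homology gives only deformations through measures with masses of both signs, and Proposition 5 removes the negative masses.

We use standard piecewise linear (PL) topology [RS], Poincaré duality, and the Dold–Thom theorem [DT]. The definition of $c$ adapts the scanning construction of McDuff and Segal [M, S]. Theorem A is analogous to Rieffel's positivity and cancellation theorems for noncommutative tori [R], which we do not use.

## 2. Families and their classes

If $\Gamma$ does not span $\mathbb R^n$, then $\det=0$. Also $\mathcal M(\Gamma)$ is empty, since its members would be invariant under a line. We therefore assume that $\Gamma$ spans $\mathbb R^n$.

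Write $G=\operatorname{Hom}(\Gamma,\mathbb R/\mathbb Z)$ and $\psi(x)(\gamma)=\gamma\cdot x$. The homomorphism $\psi$ has dense image. The group $G$ is the inverse limit of the tori $G/\Gamma_0^\perp$, where $\Gamma_0\subset\Gamma$ is finitely generated. Every neighbourhood of $0$ contains some $\Gamma_0^\perp$, and for a compact polyhedron $P$,
$$H^n(P\times G)=\varinjlim H^n(P\times G/\Gamma_0^\perp).\tag{1}$$
Write $g+x=g+\psi(x)$, and $z+x=(p,g+x)$ for $z=(p,g)$. We call the orbits of this action *leaves*.

A *family over $P$* is a vaguely continuous map $z\mapsto\nu_z$ from $P\times G$ to real Radon measures on $\mathbb R^n$ such that
$$\nu_{z+y}(E)=\nu_z(E+y).$$
It is *effective* if each $\nu_z$ is a multiset or zero. It is *signed* if it is a difference of two effective families.

For compact $P$, the uniform boundedness principle bounds $|\nu_z|$ uniformly on unit balls. Note also that a vague limit of integer combinations of Dirac masses, with locally bounded total variation, is again such a combination.

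**Maps into $\mathcal M(\Gamma)$.** Let $\mu\in\mathcal M(\Gamma)$ and $f\in C_c(\mathbb R^n)$. The function $y\mapsto\int f(x-y)\,d\mu(x)$ equals $F_f\circ\psi$ for a unique $F_f\in C(G)$, which has the same supremum norm. The formula $\mu_g(f)=F_f(g)$ defines an effective family over a point, with $\mu_0=\mu$.

Conversely, a nonzero effective family over a point gives a member $\mu_0$ of $\mathcal M(\Gamma)$. Since $G$ is compact, continuous maps $P\to\mathcal M(\Gamma)$ are therefore the same as nowhere zero effective families over $P$.

**Density.** For any family, $\int_G\nu_{p,g}\,dg$ is a multiple $d(p)$ of Lebesgue measure. For compact $P$,
$$\nu_{p,g}(Q)/|Q|\longrightarrow d(p)\tag{2}$$
uniformly in $(p,g)$ as the inradius of the bounded convex set $Q$ tends to infinity.

Indeed, the averages of a continuous function over $z+Q$ converge uniformly to its Haar mean, as one checks on characters. Apply this to $z\mapsto\nu_z(f)$ with $\int f=1$; the remaining error is a boundary term. An effective family is nowhere zero exactly when $d(p)>0$ for all $p$.

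**Support and displacement.** The *support* of an effective family is the closed set
$$K=\{z:\mu_z(\{0\})\ge1\}.$$
The atoms of $\mu_z$ are the points $x$ with $z+x\in K$.

Let $P$ be compact and $w\in C(P\times G,\mathbb R^n)$. Define $(w_*\mu)_z$ as the image of $\mu_z$ under $x\mapsto x+w(z+x)$. This is an effective family of the same density, homotopic to $\mu$ through $(tw)_*\mu$. It depends only on $w|_K$, so by Tietze's theorem it suffices to specify $w$ on $K$.

**The class.** The Dold–Thom theorem says that the infinite symmetric product $SP^\infty S^n$ is a $K(\mathbb Z,n)$, with $\pi_n$ generated by the inclusion of $S^n$. Let $\iota$ be its fundamental cohomology class.

Identify $S^n$ with the closed ball of radius $\varepsilon$ modulo its boundary. For an effective family over a compact $P$, set
$$s_\mu(z)=\sum_{|x|<\varepsilon}\mu_z(\{x\})\,[-x]\in SP^\infty S^n,\qquad c(\mu)=s_\mu^*\iota\in H^n(P\times G).$$
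The sum has boundedly many terms, and $s_\mu$ is continuous. Changing $\varepsilon$ changes it by a homotopy.

The class is homotopy invariant and natural in $P$ and $\Gamma$. It is additive because $\iota$ is primitive. It therefore extends, with the same properties, to signed families.

For a lattice $L$ and $\Gamma=L^*$, the map $s_L:\mathbb R^n/L\to S^n$ has degree one. By naturality, lattices have the classes stated in Theorem A.

## 3. Piecewise linear approximation

Let $N$ be a compact polyhedron. Call a function on $N\times G$ *PL* if it is pulled back from a piecewise linear function on some $N\times G/\Gamma_0^\perp$. Such functions separate points from closed sets.

**Lemma 1.** *Let $\mu$ be an effective family over $N$. There are an arbitrarily small displacement $w$ and a finitely generated $\Gamma_1\subset\Gamma$ such that $w_*\mu$ descends to $N\times G/\Gamma_1^\perp$. Locally in $z$, the restriction of $(w_*\mu)_z$ to the open unit ball is that of a finite sum $\sum a_i\delta_{x_i(z)}$, with constant positive integers $a_i$ and PL functions $x_i$.*

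**Proof.** Choose $n$ linearly independent elements of $\Gamma$. They define a lattice $L$ and a map $\pi:N\times G\to\mathbb R^n/L$ with $\pi(z+x)=\pi(z)+x$.

Fix $z_0\in K$. Choose a small $\varepsilon<1$ such that $\mu_{z_0}$ has no atom on the sphere $|x|=\varepsilon$. When $\pi(z)$ is within $2\varepsilon$ of $\pi(z_0)$, let $\xi(z)$ be the unique short vector with $\pi(z+\xi(z))=\pi(z_0)$. Then $\xi(z+y)=\xi(z)-y$ for small $y$.

Choose a PL function $b\ge0$ with $b(z_0)>1$, supported in the open set
$$\{z:z+x\notin K\text{ whenever }|x|=\varepsilon\}.$$
Put $\beta(z)=b(z+\xi(z))$ if $|\xi(z)|<\varepsilon$, and $\beta(z)=0$ otherwise. The compact set
$$D=\{z:|\xi(z)|=\varepsilon,\ z+\xi(z)\in\operatorname{supp}b\}$$
misses $K$. Outside $D$, the function $\beta$ is locally PL and locally constant along leaves.

By compactness, finitely many such triples $(\beta_i,\xi_i,D_i)$ satisfy
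$$K\subset\Omega:=\Big\{z\notin\bigcup D_i:\sum\beta_i(z)>1\Big\}.$$
On the open set $\Omega$ define
$$\lambda_i=\min\Big(1,\sum_{k\le i}\beta_k\Big)-\min\Big(1,\sum_{k<i}\beta_k\Big),\qquad w=\sum_i\lambda_i\xi_i.$$
We have $0\le\lambda_i\le\beta_i$ and $\sum\lambda_i=1$, and the differences $\xi_i-\xi_k$ are locally constant. Hence $w$ is small and locally PL, and
$$w(z+y)=w(z)-y\tag{3}$$
whenever the leaf segment from $z$ to $z+y$ lies in $\Omega$. Both $\Omega$ and $w$ are invariant under $\Gamma_0^\perp$ for some finitely generated $\Gamma_0$.

Now fix any $z_1\in N\times G$. Take a ball about $0$ of radius greater than $2$ whose boundary contains no atom of $\mu_{z_1}$. Let $y_i$ be the atoms inside it and $a_i$ their masses. For $z$ near $z_1$, the atoms of $\mu_z$ in this ball form small clusters of mass $a_i$ around the $y_i$. By (3), the displacement collapses each cluster to one point. Thus, on the open unit ball,
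$$(w_*\mu)_z=\sum_i a_i\,\delta_{y_i+w(z+y_i)}.\tag{4}$$

By compactness, there is a neighbourhood $W$ of $0\in G$ such that every $z+W$ lies in one of the neighbourhoods on which (4) holds. Choose a finitely generated $\Gamma_1\supset\Gamma_0$ with $\Gamma_1^\perp\subset W$. Formula (4) shows that $w_*\mu$ is $\Gamma_1^\perp$-invariant on the unit ball, and equivariance gives invariance everywhere. Since the quotient map is open, (4) is the required local description. ∎

## 4. Transverse cycles and the density formula

In Sections 4 and 5, $\Gamma$ is finitely generated of rank $m>n$, so $G=\mathbb T^m=\mathbb R^m/\mathbb Z^m$.

Let $O\subset\mathbb R^j$ be open, where $j\ge0$. Put $X=O\times\mathbb T^m$ and $\ell=j+m-n$. On $\mathbb R^j\times\mathbb R^m$, choose linear coordinates $(u,x)\in\mathbb R^\ell\times\mathbb R^n$ in which $\mathbb R^n$ acts by translating $x$.

An affine $\ell$-simplex $s$ is *transverse* if it is the graph of an affine map $A_s$ over a simplex $\bar s\subset\mathbb R^\ell$. We orient it by $du$ and co-orient it by $dx$. A *transverse chain* $Z$ is a locally finite integer combination of such simplices in $X$. Boundaries are taken as currents, so subdivision does not matter.

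Write the periodic lift of $Z$ as $\sum a_s s$. For almost every $u$, define
$$\nu^Z_{(u,x)}=\sum_{s:\,u\in\bar s}a_s\,\delta_{A_s(u)-x}.\tag{5}$$

**Lemma 2.**

(a) *If $\partial Z=0$, then (5) agrees almost everywhere with a unique family $\nu^Z$ over $O$. Its members are integer combinations of Dirac masses, and it is effective if $Z\ge0$.*

(b) *If $Z$ is simplicial in a linear triangulation and (5) agrees almost everywhere with a family, then $\partial Z=0$.*

(c) *Let $Z_t$, $0\le t\le1$, be transverse cycles with fixed coefficients and continuously moving vertices. Simplices may shrink to points. Suppose that each compact set is met by only finitely many of the moving simplices, and that their slopes remain bounded. Then $\nu^{Z_t}_z$ is jointly continuous in $(t,z)$.*

**Proof.** For $f\in C_c^\infty(\mathbb R^n)$, form the locally finite sums
$$F=\sum a_s1_{\bar s}\,(f\circ A_s),\qquad F'=\sum a_s1_{\bar s}\,d(f\circ A_s).$$
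For a compactly supported smooth $(\ell-1)$-form $\alpha$ in the variables $u$,
$$\langle\partial Z,f\alpha\rangle=\int F\,d\alpha+\int F'\wedge\alpha.\tag{6}$$
If $\partial Z=0$, then $dF=F'$ as distributions, so $F$ has a locally Lipschitz version. The measures (5) have locally uniformly bounded variation, so these versions define a vaguely continuous family. Its other properties pass to limits from a dense set. This proves (a).

In (b), $F$ is piecewise smooth and has a continuous version. Hence $dF=F'$ and (6) vanishes. Each $(\ell-1)$-face projects injectively to the $u$-space. Localizing $f\alpha$ at an interior point of that face shows that its coefficient in $\partial Z$ is zero.

In (c), the functions $F_t$ are locally bounded and locally Lipschitz, uniformly in $t$. They depend continuously on $t$ in $L^1_{\rm loc}$, and therefore locally uniformly. ∎

Poincaré duality identifies the locally finite homology $H_\ell^{\rm lf}(X)$ with $H^n(X)$. Let $Z^*$ denote the dual of a transverse cycle, with sign fixed by our co-orientation. If $Z$ is simplicial, $Z^*$ is represented by the cocycle taking the value $a_s$ on the $n$-cell dual to $s$.

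**Lemma 3.** *Let $Z\ge0$ be a transverse cycle and $P\subset O$ a compact polyhedron. Then $c(\nu^Z|_P)=Z^*|_{P\times\mathbb T^m}$. If $j=0$, the density of $\nu^Z$ is $\det Z^*$.*

**Proof.** Triangulate $X$ so that $Z$ is simplicial. Take a finite subcomplex of the dual cell decomposition containing $P\times\mathbb T^m$. Its $(n-1)$-skeleton misses $Z$, so for small $\varepsilon$ the scanning map sends that skeleton to the base point.

On the cell dual to $s$, the scanning map is trivial away from the barycentre of $s$. Near the barycentre it is $a_s[x-A_s(u)]$. The boundary of the dual cell links $s$ once, so the degree on that cell is $a_s$. This proves the first assertion.

For $j=0$, normalize $u$ so that $dx\wedge du$ gives Haar probability measure. Represent $Z^*$ by a constant $n$-form. Integrating (5) shows that the density is the sum of $a_s|\bar s|$ over the simplices in the torus. This sum equals
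$$\int_Zdu=\int_{\mathbb T^m}Z^*\wedge du=Z^*(\partial_{x_1},\dots,\partial_{x_n})=\det Z^*.\qquad∎$$

**Lemma 4.** *An effective family $\mu$ over $O$ with the local PL description of Lemma 1 equals $\nu^Z$ for a transverse simplicial cycle $Z\ge0$. Two such families can be represented in a common linear triangulation.*

**Proof.** The sets $\{z:\mu_z(\{0\})\ge a\}$, $a=1,2,\dots$, form a locally finite collection of closed subpolyhedra. Choose a linear triangulation making them subcomplexes, for both families if there are two. Then $\mu_z(\{0\})$ has a constant value $a_s$ on each open simplex.

Let $Z=\sum a_ss$, summed over the $\ell$-simplices in the support. These are transverse because the atoms along each leaf are discrete. Almost every leaf misses the $(\ell-1)$-skeleton, and on these leaves $\mu$ equals (5). Apply Lemma 2(b). ∎

**Proof of Theorem A(1).** By naturality we may take $\Gamma=\mathbb R^n$. Displacement preserves both class and density. Apply Lemma 1 and enlarge $\Gamma_1$ to have rank greater than $n$; this preserves the PL description. Lemmas 4 and 3 give the formula. ∎

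By additivity, the formula also holds for signed families. In particular, a signed family over a connected polyhedron has constant density.

## 5. Removing negative masses

Since $m>n$, the group $\Gamma$ is not discrete. The identity component of $\overline\Gamma$ is a nonzero linear subspace and is open in $\overline\Gamma$. After an orientation-preserving linear change of variables, we may therefore assume
$$\overline\Gamma=\mathbb Z^r\times\mathbb R^{n-r},\qquad 0\le r<n,\qquad e_1,\dots,e_r\in\Gamma.$$
Then $\Gamma\cap(0\times\mathbb R^{n-r})$ is dense in $0\times\mathbb R^{n-r}$. Every measure in a family is periodic under $\mathbb Z^r\times0$.

Call a subtorus $T\subset\mathbb T^m$ *admissible* if it has dimension $m-n$, is transverse to the leaves, and none of the characters $e_1,\dots,e_r$ is trivial on it. A *moving lattice* over $P$ is an effective family
$$\rho_{p,g}=\sum_{x:\ g+x\in a(p)+T}\delta_x,\tag{7}$$
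where $T$ is admissible and $a:P\to\mathbb T^m$ is continuous.

A family $\nu$ of integer combinations of Dirac masses is *tame* if $-\rho\le\nu\le\rho$ for some finite sum $\rho$ of moving lattices. A tame family is signed, since $\nu=(\nu+\rho)-\rho$.

**Proposition 5.** *Let $\nu$ be a tame family over a compact polyhedron $P$, with constant density $d>0$. There is a signed family $\nu^t$ over $P\times[0,2]$ such that:*

- *$\nu^0=\nu$ and $\nu^2\ge0$;*
- *if $\nu_z\ge0$, then $\nu_z^t\ge0$ for every $t$.*

**Proof.** Let $\rho$ dominate $\nu$, and let $D$ be its density. Fix $0<\varepsilon<1/4$ with
$$3n\varepsilon D\,(3^n+1)<d.$$

*Step 1: large cells.* Put $\gamma_i=e_i$ for $i\le r$. For $i>r$ and a large integer $R$, choose $\gamma_i\in\Gamma\cap(0\times\mathbb R^{n-r})$ with $|\gamma_i-e_i/R|<R^{-2}$.

Express the measures at $z=(p,g)$ in the coordinates
$$y_i=\gamma_i\cdot x+\theta_i,$$
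where $\theta_i\in\mathbb R$ lifts $g(\gamma_i)$. These coordinates are defined up to $\mathbb Z^n$ and can locally be chosen continuously in $z$. In them, the measures do not change as $z$ moves along its leaf. Thus any continuous operation on measures that commutes with $\mathbb Z^n$-translations takes families to families.

For $v\in\mathbb Z^n$, let $C_v=v+[-\frac12,\frac12)^n$, and let $V$ be its volume in the $x$-coordinates. Define the collar
$$B=\{y:\operatorname{dist}(y_i,\tfrac12+\mathbb Z)<\varepsilon\text{ for some }i\}.$$
We claim that, uniformly in $z$ and $v$ as $R\to\infty$,
$$\nu_z(C_v)=(d+o(1))V,\qquad \rho_z(C_v\cap B)\le(3n\varepsilon D+o(1))V.\tag{8}$$

In the $x$-coordinates, $C_v$ is a unit $r$-cube times a parallelepiped whose inradius tends to infinity. By periodicity, replacing the unit cube by a cube of side $R$ does not change averages. Hence (2) applies to $C_v$, for any family, and gives the first estimate.

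For $i>r$, the $i$-th part of the collar in $C_v$ consists of two boxes to which the same argument applies. Its $\rho$-mass is $(2\varepsilon D+o(1))V$.

For $i\le r$, choose a continuous $\chi\ge0$ on $\mathbb R/\mathbb Z$ that is at least $1$ within distance $\varepsilon$ of $\frac12$ and has integral at most $3\varepsilon$. If (7) is weighted by $H(g+x)$, with $H\in C(\mathbb T^m)$, its density is multiplied by the Haar mean of $H$ on $a(p)+T$. This holds because $(h,x)\mapsto a(p)+h-x$ is a covering $T\times\mathbb R^n\to\mathbb T^m$ with constant Jacobian.

By admissibility, $e_i$ sends Haar measure on $T$ to Lebesgue measure on the circle. So the weighted family $\chi(y_i)\rho$, which does not depend on $R$, has density at most $3\varepsilon D$. Applying (2) to it and summing over $i$ proves (8).

Now fix $R$ so large that, with $b=\sup_{z,v}\rho_z(C_v\cap B)$,
$$\nu_z(C_v)>(3^n+1)\,b\quad\text{for all }z,v.\tag{9}$$

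*Step 2: collect mass at the centres.* Define $q$ coordinatewise. On $[-\frac12,\frac12]$, it is zero on $[-\frac12+\varepsilon,\frac12-\varepsilon]$, fixes $\pm\frac12$, and is affine on the two remaining intervals. Extend it to commute with integer translations. Then $q$ preserves each closed cell and $q^{-1}(v)=C_v\setminus B$.

For $0\le t\le1$, put $q_t=(1-t)\,\mathrm{id}+tq$ and $\nu^t=(q_t)_*\nu$. Pushforward preserves positivity, and (9) gives
$$\nu_z^1(\{v\})\ge\nu_z(C_v)-b>3^nb.\tag{10}$$

*Step 3: send particles to the remaining negative masses.* Choose a continuous $\varphi:\mathbb R^n\to[0,1]$ equal to $1$ on $[-\frac12,\frac12]^n$ and to $0$ outside $(-1,1)^n$. For $0\le\tau\le1$, set
$$\eta_{y,\tau}=\sum_{v\in\mathbb Z^n}\big(\delta_{v+\tau\varphi(y-v)(y-v)}-\delta_v\big),\qquad
\nu^{1+\tau}=q_*\nu+\int\eta_{y,\tau}\,d(q_*\rho)(y).$$
The term indexed by $v$ vanishes if $|y-v|_\infty\ge1$, and also whenever $y\in\mathbb Z^n$. For $f\in C_c$, the function $(y,\tau)\mapsto\eta_{y,\tau}(f)$ is continuous and compactly supported. Hence this defines a continuous family, which starts at $\nu^1$.

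The mass subtracted at $v$ is at most
$$(q_*\rho)\{y\notin\mathbb Z^n:|y-v|_\infty<1\}\le3^nb,$$
because the preimage of this set lies in the collars of $3^n$ cells. By (10), $\nu^{1+\tau}$ is positive at every point of $\mathbb Z^n$.

Off $\mathbb Z^n$ we only add mass, so there $\nu^{1+\tau}\ge q_*\nu$. Thus a nonnegative $\nu_z$ remains nonnegative throughout.

For $\tau=1$, a lattice point nearest to $y$ contributes $\delta_y$ to $\eta_{y,1}$. Hence $\nu^2\ge q_*\nu+q_*\rho\ge0$ off $\mathbb Z^n$, and so $\nu^2\ge0$ everywhere.

Finally, $\nu^t+(q_{\min(t,1)})_*\rho\ge0$ for all $t$. The homotopy is therefore a signed family. ∎

## 6. Proof of Theorem B

Embed $P$ in some $\mathbb R^j$. Let $N$ be a regular neighbourhood and $O$ its interior. Then $N$ retracts onto $P$, and $P\hookrightarrow O$ is a homotopy equivalence.

### Good triangulations

First let $\Gamma$ be as in Sections 4 and 5. Call a linear triangulation of $X=O\times\mathbb T^m$ *good* if its vertices are rational and every $\ell$-simplex $s$ satisfies:

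- $s$ is transverse;
- for each $i\le r$, the map $(p,g)\mapsto(p,g(e_i))$ has rank $j+1$ on $s$.

Since $\ell\ge j+1$, these conditions hold wherever a certain nonzero polynomial in the vertices of $s$ does not vanish.

Any linear triangulation can be made good. Move its vertices, one at a time, along short segments to rational points. A short enough move preserves the triangulation and the transversality of simplices that are already transverse. Choose each new position so that none of the finitely many polynomials involving that vertex becomes identically zero in the vertices not yet moved.

If the moves are short enough, each simplex stays in the union of the original open stars of its vertices. Then each compact set is affected by only finitely many moves. By Lemma 2(c), a transverse simplicial cycle $Z\ge0$ carried along by these moves gives a homotopy of effective families over $P$.

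In a good triangulation, the affine span of an $\ell$-simplex $s$ projects to
$$Y_s=\{(p,g):g\in h_s(p)+T_s\},$$
with $h_s$ affine and $T_s$ admissible. Indeed, transversality makes the span surject onto $\mathbb R^j$, with fibres complementary to the leaves. Rationality makes the fibres closed in the torus. The rank condition makes each $e_i$ nonconstant on them.

Thus $Y_s$ is a transverse cycle containing $s$, and $\nu^{Y_s}$ is a moving lattice.

Let $Z=\sum a_ss$ be any locally finite simplicial $\ell$-cycle in a good triangulation. Put $Y=\sum|a_s|Y_s$, summing over the finitely many simplices that meet the part of $X$ above a compact neighbourhood of $P$. Near $P\times\mathbb T^m$ we have $-Y\le Z\le Y$. Applying Lemma 3 to $Y$ and $Z+Y$ gives:
$$\nu^Z|_P\text{ is tame, and }c(\nu^Z|_P)=Z^*|_{P\times\mathbb T^m}.\tag{11}$$

### Surjectivity

Now let $\Gamma$ be as in Theorem B. By Theorem A(1), the class of a map $P\to\mathcal M(\Gamma)$ has positive determinant.

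Conversely, let $c\in H^n(P\times G)$ have positive determinant. By (1), we may replace $\Gamma$ by a finitely generated spanning subgroup of rank greater than $n$. Using
$$H^n(P\times\mathbb T^m)\cong H^n(X)\cong H_\ell^{\rm lf}(X),$$
represent $c$ by a cycle $Z$ in a good triangulation. By (11), $\nu^Z|_P$ is tame and has class $c$, so it has positive density. Proposition 5 produces an effective family of the same class.

### Injectivity

Let $\mu,\mu':P\to\mathcal M(\Gamma)$ have the same class. Extend them over $N$ by the retraction and apply Lemma 1. By (1), we may then replace $\Gamma$ by a finitely generated spanning subgroup of rank greater than $n$, over which both families are defined and their classes agree.

By Lemma 4 and the perturbation above, we may assume that $\mu=\nu^Z|_P$ and $\mu'=\nu^{Z'}|_P$, where $Z,Z'\ge0$ are cycles in one good triangulation. Lemma 3 and Poincaré duality give
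$$Z'-Z=\partial\sum_\sigma b_\sigma\sigma$$
for a locally finite simplicial $(\ell+1)$-chain.

Let $\sigma_t$ be the image of $\sigma$ under the homothety of ratio $t$ about its barycentre, and put
$$Z_t=Z+\sum_\sigma b_\sigma\,\partial\sigma_t,\qquad0\le t\le1.$$
We have $\sigma_t\subset\sigma$, and its faces are parallel to those of $\sigma$. By Lemma 2(c), the $\nu^{Z_t}$ form a family over $P\times[0,1]$ joining $\mu$ to $\mu'$.

Each $\ell$-face of $\sigma_t$ lies in a translate of the corresponding $Y_s$, depending continuously on $t$. Only finitely many $\sigma$ meet $P\times\mathbb T^m$. Hence the family is tame. Its density is constant and positive.

Apply Proposition 5 over $P\times[0,1]$. The resulting family over $P\times[0,1]\times[0,2]$ is effective on the three sides
$$P\times\{0\}\times[0,2],\qquad P\times[0,1]\times\{2\},\qquad P\times\{1\}\times[0,2].$$
It has positive density, so these sides form a homotopy from $\mu$ to $\mu'$ in $\mathcal M(\Gamma)$.

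### Homotopy groups

For $k\ge1$,
$$H^n(S^k\times G)=\textstyle\bigwedge^n\Gamma\oplus\bigwedge^{n-k}\Gamma,$$
where negative exterior powers are zero. By naturality for the pinch map $S^k\to S^k\vee S^k$, the second component of the class defines a homomorphism $\pi_k(\mathcal M(\Gamma),\mu)\to\bigwedge^{n-k}\Gamma$.

An element of its kernel has the same class as a constant map. It is therefore freely null-homotopic, and hence trivial.

Every pair $(c(\mu),a)$ is realized by a map from $S^k$. By the case where $P$ is a point, that map lies in the path component of $\mu$, so it is homotopic to a based map. This proves surjectivity and completes the proof of Theorem B. ∎

The rank hypothesis cannot simply be dropped. The component of $\mathbb Z^2$ in $\mathcal M(\mathbb Z^2)$ is a $2$-torus, whose $\pi_2$ vanishes.

## 7. Completion of the proof of Theorem A

**Part (2).** If $\Gamma$ has rank greater than $n$, take $P$ to be a point in Theorem B.

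If the rank is $n$, Lemma 1 deforms any two multisets to multisets periodic under a common lattice $L$ with $L^*\subset\Gamma$. If their classes agree, they have the same number of points in $\mathbb R^n/L$. Moving these points along paths gives the required deformation.

**Part (3).** If $\gamma_1,\dots,\gamma_n\in\Gamma$ have positive determinant, the lattice $\{x:\gamma_i\cdot x\in\mathbb Z\text{ for all }i\}$ belongs to $\mathcal M(\Gamma)$ and has class $\gamma_1\wedge\dots\wedge\gamma_n$. In view of part (1), it remains to prove the following.

**Lemma 6.** *Every $c\in\bigwedge^n\Gamma$ with $\det c>0$ is a finite sum of decomposable elements of positive determinant.*

**Proof.** We may assume that $\Gamma$ is finitely generated. If $n=1$ or $\Gamma$ is a lattice, $c$ is itself decomposable. Otherwise choose nonzero $\eta_i\in\Gamma$ with $\eta_i\to0$ and $\eta_i/|\eta_i|\to u$.

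There is a finite generating list for $\Gamma$ in which any $n-1$ members, together with $u$, are linearly independent. To obtain it, write each member of a given generating list as a sum of $n$ elements of $\Gamma$. Any $n-1$ of all these summands can be prescribed freely. Thus each determinant in question is a nonzero polynomial in the free summands. Since $\Gamma$ contains a full-rank lattice, we can make all these polynomials nonzero simultaneously.

Write $c=\sum_I\omega_I\wedge a_I$, where $\omega_I$ runs over the wedge products of $n-1$ members of this list and $a_I\in\Gamma$.

Consider two such products that differ, up to sign, in one factor: $\omega=\xi\wedge b$ and $\omega'=\xi\wedge b'$. For $a,\eta\in\Gamma$ and $k,l\in\mathbb Z$,
$$\omega\wedge a=\omega\wedge(a+k\eta)+\xi\wedge\eta\wedge(kb+lb')+\omega'\wedge l\eta.$$
Given $\delta>0$, take $\eta=\eta_i$ with $i$ large. Then $\det(\omega\wedge\eta)$ and $\det(\omega'\wedge\eta)$ are nonzero and at most $\delta$ in absolute value. Choose $k$, and then $l$, so that the first two terms on the right have determinants in $(0,\delta]$.

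At most $n-1$ such exchanges take any $I$ to a fixed $I_0$. Hence $c$ is the sum of one term $\omega_{I_0}\wedge a$ and of decomposable terms with determinants in $(0,\delta]$, whose number is bounded independently of $\delta$. For small $\delta$, the term $\omega_{I_0}\wedge a$ also has positive determinant. ∎

## 8. Delone sets

**Proof of Theorem C(1).** Let $\mu\in\mathcal M(\Gamma)$ be a $\delta$-separated set. Every $\mu_g$ is a vague limit of translates of $\mu$, and so is also a $\delta$-separated set.

Apply Lemma 1 with $|w|<\delta/3$. Then $\mu'=w_*\mu$ is a $\delta/3$-separated set of toral type. Separation makes $g\mapsto g+w(g)$ injective on $K$, so it is a homeomorphism between the supports of the two families in $G$. Consequently $\mu=w'_*\mu'$ for a continuous $w'$.

We now follow Lawton's argument for $\mu'$. Let $K'\subset\mathbb T^m$ be its support, and lift $K'$ to $\mathbb R^m=U\times\mathbb R^n$. By separation and uniform continuity, the atoms over nearby points of $U$ are matched bijectively by proximity. The lift is therefore a covering of the vector space $U$, hence a disjoint union of graphs of continuous maps $h:U\to\mathbb R^n$.

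Thus $K'$ is a compact manifold with finitely many components. Each has the form $\operatorname{graph}(h)/S$, where $S\subset\mathbb Z^m$ is the stabilizer of the graph.

Write $k=(k_U,k_V)$ for $k\in\mathbb Z^m$. The group $S$ acts freely, properly and cocompactly on $U$ by translations, so $S_U$ is a lattice. Also $h(u+k_U)=h(u)+k_V$ for $k\in S$. Hence $h=h_0+h_1$, where $h_0$ is linear with graph $\operatorname{span}_{\mathbb R}S$ and $h_1$ is $S_U$-periodic.

The points of $\mu'$ belonging to this component are
$$\phi(k)+h_1(-k_U),\qquad \phi(k)=k_V-h_0(k_U),\qquad k\in\mathbb Z^m/S.\tag{12}$$
The group $\mathbb Z^m/S$ is the direct sum of a finite group and a copy of $\mathbb Z^n$. The map $\phi$ kills the first summand and sends the second isomorphically onto a lattice. So (12) is a finite union of modulated lattices.

Applying $w'$ replaces a modulation $F(\lambda)$ by $F(\lambda)+w'(\psi(\lambda)+\psi(F(\lambda)))$, which is again almost periodic. This proves the decomposition.

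For $n\ge2$, consider the Delone set
$$\mathbb Z^n\ \cup\ \big(\sqrt2\,\mathbb Z\times\mathbb Z^{n-2}\times(\mathbb Z+\tfrac12)\big).$$
Suppose it were a single modulated lattice. The function $\lambda\mapsto\exp(2\pi i\,e_n\cdot(\lambda+F(\lambda)))$ would be almost periodic on $L$ with values $\pm1$, and hence periodic. The two displayed pieces would then have rational density ratio. Their ratio is $\sqrt2$, a contradiction. ∎

**Proof of Theorem C(2).** Let $\mu_i$ be the parts of $\mu'$ given by the components of $K'$, and put $d_i=c(\mu_i)$. Then $c(\mu)=\sum d_i$.

The function $-h_1$ is continuous on its component, and displacement by it turns (12) into a multiple of a lattice. Hence $d_i$ is decomposable with positive determinant. The multiplicity is the order of the torsion subgroup of $\mathbb Z^m/S$, so here Theorem A(1) reduces to Lawton's density formula.

For $i\ne k$, the supports of $\mu_i$ and $\mu_k$ are disjoint compact sets. For a small scanning radius, $(s_{\mu_i},s_{\mu_k})$ therefore takes values in $SP^\infty S^n\vee SP^\infty S^n$. The class $\iota\times\iota$ vanishes there, so $d_i\wedge d_k=0$.

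Conversely, let $L_i$ be lattices representing given classes $d_i$ as in the statement. The equation $d_i\wedge d_k=0$ says that their dual bases are jointly dependent over $\mathbb Q$. Thus there is a nonzero $\gamma_{ik}\in L_i^*\cap L_k^*$.

Choose $t_i\in\mathbb R^n$ with $\gamma_{ik}\cdot(t_i-t_k)\notin\mathbb Z$ for all $i\ne k$. The sets $L_i+t_i$ are then at positive distances from one another. Their union is a Delone set of class $\sum d_i$.

For $n=2$, the condition implies $c\wedge c=0$. Conversely, $c\wedge c=0$ is the Plücker condition. In a finitely generated subgroup carrying $c$, it places $c$ in $\bigwedge^2$ of a saturated subgroup of rank two. Hence $c$ is decomposable. ∎

**Example: a compactification of genus two.** Embed a compact Riemann surface $C$ of genus two in its Jacobian $J\cong\mathbb T^4$ as the theta divisor. Choose $v\in\mathbb C^2$ such that $\mathbb Cv$ has dense image in $J$. This excludes only countably many complex lines.

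Let $\mu_g$ be the zero divisor of $x\mapsto\theta(g+xv)$ on $\mathbb C=\mathbb R^2$. These functions are not identically zero, because the leaves are dense. By Hurwitz's theorem, $\mu_g$ is an effective family, and its support is $C$.

The curve is tangent to the leaves only at the zeros of a nonzero holomorphic $1$-form, hence at no more than two points. For $g$ outside the leaves through these points, $\mu_g$ has unit masses. It is a Bohr almost periodic set of toral type whose closure in $J$ is $C-g$. Thus Lawton's conclusion that the components are tori fails without uniform discreteness, even for unit masses.

## References

[AK] L. Alon and M. Kummer, *A characterization of uniformly discrete crystalline measures with unit weights*, arXiv:2611.24286.

[AKKV] L. Alon, M. Kummer, P. Kurasov and C. Vinzant, *Higher dimensional Fourier quasicrystals from Lee–Yang varieties*, arXiv:2407.11184.

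[DT] A. Dold and R. Thom, *Quasifaserungen und unendliche symmetrische Produkte*, Ann. of Math. 67 (1958), 239–281.

[DF] A. Dudko and S. Favorov, *A new description of uniformly spread discrete sets*, arXiv:2510.11061.

[EHPG] D. V. Else, S.-J. Huang, A. Prem and A. Gromov, *Quantum many-body topology of quasicrystals*, arXiv:2103.13393.

[FK] S. Favorov and Ye. Kolbasina, *Perturbations of discrete lattices and almost periodic sets*, arXiv:1002.0094.

[KK] P. Kalugin and A. Katz, *Robust minimal matching rules for quasicrystals*, arXiv:1809.10614.

[L] W. M. Lawton, *Bohr almost periodic sets of toral type*, arXiv:2107.10611.

[M] D. McDuff, *Configuration spaces of positive and negative particles*, Topology 14 (1975), 91–107.

[R] M. A. Rieffel, *Projective modules over higher-dimensional non-commutative tori*, Canad. J. Math. 40 (1988), 257–338.

[RS] C. P. Rourke and B. J. Sanderson, *Introduction to Piecewise-Linear Topology*, Springer, 1972.

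[S] G. Segal, *The topology of spaces of rational functions*, Acta Math. 143 (1979), 39–72.

[W] D. Wei, *Fourier quasicrystals with positive integer masses are sections of Lee–Yang cycles*, arXiv:2610.10652.
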